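\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{nosep,label=$(\roman*)$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{claim}{Claim}

\newcommand{\claw}{K_{1,3}}
\newcommand{\Gt}{\Gamma_3}
\newcommand{\Gf}{\Gamma_5}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ind}[1]{\langle #1\rangle}

\title{Every $3$-connected $\{\claw,\Gt\cup K_1\}$-free graph is Hamilton-connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\Gamma_i$ consist of two triangles connected by a path with $i$ edges.
Kabela, Ryj\'a\v{c}ek, Skyvov\'a and Vr\'ana proved that $3$-connected
$\{\claw,\Gt\}$-free graphs are Hamilton-connected. We prove that it is enough
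to forbid the claw and $\Gt\cup K_1$, and that no other proper induced
supergraph of $\Gt$ can be used. For $\Gf$, the last undecided connected
forbidden subgraph, we obtain a partial result: apart from one graph of order
$20$, a $3$-connected $\{\claw,\Gf\}$-free graph that is not Hamilton-connected
must contain an induced cycle of length between $9$ and $14$.
\end{abstract}

\section{Terminology and notation}

Graphs are finite and simple, and multigraphs may have parallel edges but no
loops. Undefined terms can be found in \cite{BM}. For a vertex $v$ of a
multigraph, $E_v$ is the set of edges incident with $v$. A \emph{branch vertex}
is a vertex of degree at least $3$, and an edge is \emph{pendant} if it has an
end of degree~$1$. The \emph{diamond} is $K_4-e$, and a \emph{multitriangle} is
a triangle with a doubled edge.

The subgraph induced by $x_1,\dots,x_k$ is written $\ind{x_1,\dots,x_k}$. An
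induced subgraph $F$ is \emph{dominating} if each vertex outside $F$ has a
neighbor in $F$. A \emph{hole} is an induced cycle of length at least~$4$. A
graph is \emph{$\{X,Y\}$-free} if it has no induced copy of $X$ or $Y$, and
\emph{Hamilton-connected} if any two of its vertices are the ends of a
hamiltonian path. By $X\cup tK_1$ we mean $X$ with $t$ isolated vertices added.

The graph $\claw$ is the \emph{claw}. The graph $\Gamma_i$ consists of a path
$p_1\dots p_{i+1}$ and two triangles $t_1t_2p_1$ and $p_{i+1}t_3t_4$; we list
its vertices in the order $t_1,t_2,p_1,\dots,p_{i+1},t_3,t_4$. The graph
$N_{i,j,k}$ is a triangle with paths of lengths $i,j,k$ attached at its three
vertices, $B_{i,j}=N_{i,j,0}$, $Z_i=N_{i,0,0}$, and $P_i$ is the path of
order~$i$.

The \emph{Wagner graph} $W$ has vertex set $\mathbb Z_8$, with $i$ adjacent to
$i\pm1$ and $i+4$. It is cubic, triangle-free and of diameter $2$, and no two
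of its vertices have the same neighborhood. It arises from the Petersen graph
by deleting an edge and suppressing the two vertices of degree~$2$. Adding one
pendant edge at every vertex of $W$ gives the graph $W^+$. Its line graph
$L(W^+)$ has $20$ vertices, is $3$-connected, and is not Hamilton-connected
(see \cite{KRSV2}).

\section{Introduction and main results}

We are interested in the graphs $Y$ for which all $3$-connected
$\{\claw,Y\}$-free graphs are Hamilton-connected. This property has been
established for $\Gamma_1$ \cite{BFHTV}, for $P_9$ \cite{Bian}, for $Z_6$
\cite{RV21}, for $B_{i,j}$ with $i+j\le7$ \cite{RV23}, and for $N_{i,j,k}$ with
$i+j+k\le7$ \cite{LRVXY1,LRVXY2,LXL}. For $Z_7$ it holds with the single
exception $L(W^+)$ \cite{RV21}. The latest addition is due to Kabela,
Ryj\'a\v{c}ek, Skyvov\'a and Vr\'ana.

\begin{known}[\cite{KRSV1,KRSV2}]\label{A}
If $G$ is $3$-connected and $\{\claw,\Gt\}$-free, then $G$ is
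Hamilton-connected.
\end{known}

The following necessary condition combines results of
\cite{Bian,BFHTV,FFRV,LRVXY2}; see \cite[Section~6]{KRSV2}.

\begin{known}\label{B}
Let $Y$ be a connected graph such that all $3$-connected $\{\claw,Y\}$-free
graphs are Hamilton-connected. Then $Y$ is an induced subgraph of $P_9$, $Z_7$,
$\Gamma_1$, $\Gt$ or $\Gf$, of some $B_{i,j}$ with $i+j\le 7$, or of some
$N_{i,j,k}$ with $i+j+k\le7$.
\end{known}

In particular, $\Gt$ cannot be replaced in Theorem~\ref{A} by a connected graph
that properly contains it. For hamiltonicity of $2$-connected graphs, Li and
Vr\'ana \cite{LV} also considered disconnected forbidden subgraphs. Our main
result strengthens Theorem~\ref{A} in this direction.

\begin{theorem}\label{main}
Every $3$-connected $\{\claw,\Gt\cup K_1\}$-free graph is Hamilton-connected.
\end{theorem}

Thus induced copies of $\Gt$ may be present, provided that all of them are
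dominating. The forbidden subgraph in Theorem~\ref{main} is best possible.

\begin{corollary}\label{sharp}
Let $Y$ be any graph with an induced $\Gt$. All $3$-connected
$\{\claw,Y\}$-free graphs are Hamilton-connected if and only if $Y\simeq\Gt$ or
$Y\simeq\Gt\cup K_1$.
\end{corollary}

The connected graph left undecided in \cite{KRSV2} is $\Gf$. The authors of
that paper expect all $3$-connected $\{\claw,\Gf\}$-free graphs of order at
least $21$ to be Hamilton-connected, with $L(W^+)$ possibly the only smaller
exception. We do not settle this question, but we reduce it to graphs
containing a hole of one of six lengths.

\begin{theorem}\label{five}
Let $G$ be a $3$-connected $\{\claw,\Gf\}$-free graph with no hole of length
$9,10,\dots,14$. Then $G$ is Hamilton-connected or $G\simeq L(W^+)$.
\end{theorem}

The standard closure operations can create induced copies of $\Gamma_i$, which
is why a special closure was built in \cite{KRSV1}. We use the ordinary
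UM-closure, but only to describe the original graph, and we find all forbidden
subgraphs in the original graph itself.

Section~\ref{prelim} lists the known results that we use, and
Section~\ref{structure} relates a graph to the preimage of its closure.
Theorem~\ref{main} and Corollary~\ref{sharp} are proved in
Section~\ref{proofmain}, and Theorem~\ref{five} in Section~\ref{prooffive}.
Section~\ref{remarks} discusses what remains open.

\section{Preliminaries}\label{prelim}

The facts in the first two subsections are also collected in
\cite[Section~3]{KRSV2}.

\subsection{Preimages and cores}

A connected line graph of a multigraph is the line graph of a unique multigraph
$H$ whose pendant edges are exactly the simplicial vertices of the line graph
\cite{RV11}. We call $H$ its \emph{preimage}. For $e,f\in E(H)$, an
\emph{$(e,f)$-IDT} is a trail with first edge $e$ and last edge $f$ such that
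each edge of $H$ is incident with an interior vertex of the trail.

\begin{known}[\cite{LLZ}, see also \cite{LRVXY1}]\label{IDT}
Let $H$ be a multigraph with at least three edges, and let $e,f$ be two of
them. Then $L(H)$ has a hamiltonian $(e,f)$-path if and only if $H$ has an
$(e,f)$-IDT.
\end{known}

Let $H$ be the preimage of a $3$-connected noncomplete line graph. Every vertex
of degree at least $2$ in $H$ has at least two distinct neighbors, and the
neighbors of a vertex of degree at most $2$ are branch vertices. The
\emph{core} $\co(H)$ is formed by deleting the vertices of degree $1$ and
suppressing those of degree~$2$. Its vertices are the branch vertices of $H$.

\begin{known}[\cite{LXL,Shao}]\label{core}
For $H$ as above, $\co(H)$ is $3$-edge-connected. If $\co(H)$ is $2$-connected,
has no cycle of length at least $9$, and is not isomorphic to $W$, then $L(H)$
is Hamilton-connected.
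\end{known}

\subsection{The UM-closure}

The \emph{local completion} $G^*_x$ is obtained from $G$ by making the
neighborhood of $x$ complete. The vertex $x$ becomes simplicial and stays so
under further local completions. Let $G$ be claw-free and not
Hamilton-connected. We apply local completions at nonsimplicial vertices for as
long as this can be done without producing a Hamilton-connected graph. The
final graph $G^U$ is a \emph{UM-closure} of $G$ \cite{LRVXY1}.

\begin{known}[\cite{LRVXY1,RV14}]\label{UM}
Let $G$ be $3$-connected, claw-free and not Hamilton-connected. Then $G^U$ is
the line graph of a multigraph, and its preimage $H$ has the following
properties.
\begin{enumerate}
\item $\co(H)$ has no diamond, multitriangle or triple edge as a subgraph.
\item $\co(H)$ has at most one double edge. If it has one, then $\co(H)$ is
triangle-free, the double edge is also present in $H$, and it equals $\{e,f\}$
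whenever $H$ has no $(e,f)$-IDT.
\item No triangle of $H$ contains a vertex of degree $2$.
\end{enumerate}
\end{known}

By $(i)$ and $(iii)$, $H$ itself has no diamond and no multitriangle.

\subsection{Closed trails through eight vertices and an edge}

A \emph{contraction} $\alpha:M\to M'$ shrinks each class of a partition of
$V(M)$ into connected sets to a single vertex, keeping all edges between
different classes. The next result is derived in \cite{LRVXY1} from a theorem
of Bau and Holton on cubic graphs.

\begin{known}[\cite{LRVXY1}]\label{eight}
Let $M$ be a $3$-edge-connected multigraph, let $A$ be a set of eight of its
vertices, and let $g\in E(M)$. Then $M$ has a closed trail through $g$ and all
vertices of $A$, or there is a contraction $\alpha$ of $M$ onto the Petersen
graph $\Pi$ such that $\alpha(g)$ is an edge $xy$ and
$\alpha(A)=V(\Pi)\setminus\{x,y\}$.
\end{known}

\section{A graph and the preimage of its closure}\label{structure}

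In this section, $G$ is a $3$-connected claw-free graph that is not
Hamilton-connected, $H$ is the preimage of a UM-closure $G^U$, and $K=\co(H)$.
We identify $V(G)$ with $E(H)$. Two edges of $H$ are called \emph{adjacent}, or
\emph{neighbors}, only when they are adjacent as vertices of $G$. Adjacent
edges have a common end, but the converse may fail.

The first lemma is an analogue of the properties of regions used for
Ryj\'a\v{c}ek's closure in \cite{CLNZ}.

\begin{lemma}\label{local}
Let $v\in V(H)$.
\begin{enumerate}
\item If $x,z\in E_v$ are distinct and not parallel, then $G$ has an
$(x,z)$-path whose interior vertices, if any, are pendant edges at $v$. In
particular, $x$ has a neighbor $h\in E_v$ such that $h=z$ or $h$ is pendant.
\item If $x\in E_v$ is not pendant, then the neighbors of $x$ in $E_v$ that are
not parallel to $x$ are pairwise adjacent.
\end{enumerate}
\end{lemma}

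\begin{proof}
$(i)$ The vertices at which local completions were made are simplicial in
$G^U$, so they are pendant edges of $H$. By induction on the number of
completions, two vertices adjacent in $G^U$ are joined in $G$ by a path whose
interior consists of such vertices. If the interior of this path for $x,z$ is
nonempty, it consists of pendant edges at a single vertex $w$, and
$x,z\in E_w$. As $x,z$ are not parallel, $w=v$.

$(ii)$ Let $x=uv$. It suffices to find a neighbor $y=uw$ of $x$ with
$w\notin N_H(v)\cup\{v\}$, for then $x$, $y$ and a pair violating $(ii)$ would
induce a claw. If there is a pendant edge at $u$, then $(i)$ provides a pendant
$y$. Otherwise, by $(i)$, $x$ is adjacent to every edge $uw$ with $w\ne v$.
Suppose that all these vertices $w$ lie in $N_H(v)$. Then $x$ is in a triangle,
so $u$ has degree at least $3$. A third edge at $u$ gives a diamond or a
multitriangle, a contradiction.
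\end{proof}

\begin{lemma}\label{twoconn}
$K$ is $2$-connected. Consequently, $K\simeq W$ or $K$ has a cycle of length at
least~$9$.
\end{lemma}

\begin{proof}
Since $G^U$ is not complete and $K$ has no triple edge, $|V(K)|\ge3$. Suppose
that $c$ is a cutvertex of $K$. Then $H=H_1\cup H_2$, where
$V(H_1)\cap V(H_2)=\{c\}$ and each $H_i$ contains at least three nonpendant
edges. Form $H_i'$ from $H$ by replacing every edge of $H_{3-i}$ with a new
pendant edge at $c$. For a nonpendant edge $z$ of $H_{3-i}$, the graph
$(G^U)^*_z$ is a spanning subgraph of $L(H_i')$. Hence $L(H_i')$ is
Hamilton-connected.

If $e,f\in E(H_1)$, an $(e,f)$-IDT of $H_1'$ lies in $H_1$ and has $c$ as an
interior vertex. An IDT of $H_2'$ between two new pendant edges yields a closed
trail through $c$ that meets all edges of $H_2$. Together they form an
$(e,f)$-IDT of $H$. The case $e,f\in E(H_2)$ is symmetric. If $e\in E(H_1)$ and
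$f\in E(H_2)$, take an IDT of $H_1'$ from $e$ to a new pendant edge and an IDT
of $H_2'$ from a new pendant edge to $f$. Delete these two new edges and join
the trails at $c$. By Theorem~\ref{IDT}, $G^U$ is Hamilton-connected, a
contradiction.

The second assertion now follows from Theorem~\ref{core}.
\end{proof}

A \emph{cover} is a set of branch vertices that meets every edge of $H$. The
following application of Theorem~\ref{eight} is modeled on \cite{LRVXY1} and on
the work of Ozeki and Zhang \cite{OZ} on the domination number.

\begin{lemma}\label{cover}
Every cover has at least eight vertices. If some cover has exactly eight, then
$K\simeq W$.
\end{lemma}

\begin{proof}
Choose $e,f$ such that $H$ has no $(e,f)$-IDT. If $e$ is not pendant, let $e'$
be the edge of $K$ of which $e$ is a part. If $e$ is pendant, let $e'$ be an
edge of $K$ at the branch end of $e$. Define $f'$ in the same way, with
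$e'\ne f'$ if $e$ or $f$ is pendant. If $e'\neq f'$, subdivide these edges by
vertices $v_e,v_f$ and add the edge $g=v_ev_f$. If $e'=f'$, change nothing and
put $g=e'$. The resulting multigraph $K'$ is $3$-edge-connected, and it has at
least eight vertices by Lemma~\ref{twoconn}.

Let $A$ be a cover. A closed trail of $K'$ through $g$ and $A$ would give an
$(e,f)$-IDT of $H$. Indeed, if $e'=f'$, we open it at the vertex of degree $2$
between $e$ and $f$. Otherwise we delete $g$. The remaining trail uses exactly
one half of each of $e',f'$, so its ends can be adjusted to make $e$ its first
and $f$ its last edge, with all of $A$ in the interior. Hence no such closed
trail exists.

If $|A|\le7$, extend $A$ to eight vertices of $K'$ including an end of $g$.
Both alternatives of Theorem~\ref{eight} then fail. So $|A|\ge8$.

Let $|A|=8$, and consider the contraction given by Theorem~\ref{eight}. The
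ends of $g$ are not in $A$, so $e'\ne f'$. By Theorem~\ref{UM}$(ii)$, $K'$ is
simple. Each class of the contraction contains exactly one vertex of
$A\cup\{v_e,v_f\}$, and the remaining vertices of $K'$ are independent. Each
class therefore induces a star. If this star has $j$ vertices besides its
center, at least $2j+(3-j)$ edges leave it. As exactly three do, $j=0$. Thus
$K'$ is the Petersen graph and $K\simeq W$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ is a counterexample, and let $H$ and $K$ be as in
Section~\ref{structure}. By Theorem~\ref{A}, $G$ contains an induced $\Gt$, and
by assumption every induced $\Gt$ is dominating.

Let $F=\ind{t_1,t_2,p_1,p_2,p_3,p_4,t_3,t_4}$ be any induced $\Gt$ in $G$. Its
eight vertices are the edges of a connected submultigraph of $H$, whose vertex
set we denote by $V_F$. Then $|V_F|\le9$, with equality exactly when these
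edges form a tree. Call a vertex of $H$ \emph{remote} if it is not in $V_F$ but
is joined to a vertex of $V_F$ that has degree $2$ in $H$. Let $A_F$ consist of
the branch vertices in $V_F$ and the remote vertices. Since $F$ is dominating,
every edge of $H$ has an end in $V_F$, and it follows that $A_F$ is a cover.

Let $d(F)$ be the number of pendant edges in $F$ plus the number of vertices of
degree $2$ in $H$ with both their edges in $F$. Each other vertex of degree $2$
in $V_F$ accounts for at most one remote vertex. By Lemma~\ref{cover},
\begin{equation}\label{count}
8\le|A_F|\le|V_F|-d(F)\le 9,\qquad\text{and $|A_F|=8$ if and only if $K\simeq W$.}
\end{equation}
In both cases $A_F$ is a cover of minimum size. Therefore
\begin{equation}\label{private}
\text{every vertex of $A_F$ is joined in $H$ to a vertex outside $A_F$.}
\end{equation}
No two edges in $F$ are parallel, since otherwise $|V_F|\le8$ and $K\simeq W$
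would have a double edge. The two claims below hold for every choice of $F$.

\begin{claim}\label{path}
There are distinct branch vertices $q_1,\dots,q_5$ such that $p_i=q_iq_{i+1}$
for $1\le i\le4$, $t_1,t_2\in E_{q_1}$ and $t_3,t_4\in E_{q_5}$.
\end{claim}

\noindent\emph{Proof.}
If $p_i$ is not pendant, then by Lemma~\ref{local}$(ii)$ its earlier neighbors
in the list of $F$ contain one of its ends, $q_i$, and its later neighbors
contain the other end, $q_{i+1}$. If $p_i$ is pendant, let $q_i=q_{i+1}$ be its
branch end. The vertices $q_1$ and $q_5$ have degree at least~$3$.

Suppose that some $p_i$ is pendant or some $q_i$ has degree $2$. By
\eqref{count}, $K\simeq W$, $d(F)=1$ and $|V_F|=9$. The edges $p_1,\dots,p_4$
then give a $(q_1,q_5)$-path of $K$ with four vertices. The other four vertices
of $A_F$ come from the edges $t_j$; two of them are joined in $K$ to $q_1$, and
two to $q_5$. Hence $q_1$ and $q_5$ have disjoint closed neighborhoods in $K$.
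This is impossible, because $W$ has diameter~$2$.

Suppose now that $q_i=q_j$ for some $i<j$. Then $|V_F|\le 8$, so $K\simeq W$
and $d(F)=0$. But then $q_i$ is incident with at least four nonpendant edges,
while $W$ is cubic. \hfill$\diamond$

\medskip
Write $t_1=q_1l_1$, $t_2=q_1l_2$, $t_3=q_5l_3$ and $t_4=q_5l_4$. Each $t_j$
contributes at most one vertex to $A_F\setminus\{q_1,\dots,q_5\}$, namely $l_j$
or, if $l_j$ has degree $2$, its second neighbor in $H$.

\begin{claim}\label{remote}
There is a remote vertex.
\end{claim}

\noindent\emph{Proof.}
Suppose not. Then at least three distinct branch vertices outside
$\{q_1,\dots,q_5\}$ occur among the $l_j$, and we may assume that $l_1,l_2$ are
two of them. By \eqref{private} and Lemma~\ref{local}, there is an edge
$h=q_1z$ with $z\notin A_F$ that is adjacent to $p_1$, $t_1$ and $t_2$.

If $K\not\simeq W$, then $V_F=A_F$ and the edges in $F$ form a tree. If
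$K\simeq W$, then $p_1,t_1,t_2$ are all the nonpendant edges at $q_1$, and $h$
is pendant. In either case $h$ has no further neighbor in $F$. Thus for $j=1,2$
we obtain an induced $\Gt$, say $F_j$, by replacing $t_j$ with $h$.

If $K\simeq W$, then $A_{F_1}=A_{F_2}=V(K)$. So $l_1$, $l_2$ and the third
vertex of $V(K)\setminus\{q_1,\dots,q_5\}$ are all contributed by $t_3$ and
$t_4$, which is impossible. If $K\not\simeq W$, then by \eqref{private} there
is an edge $l_jz_j$ with $z_j\notin V_F$, for $j=1,2$. It has an end in
$V_{F_j}=(V_F\setminus\{l_j\})\cup\{z\}$, so $z_j=z$. Now $q_1,z,l_1,l_2$ span
a diamond in $H$, a contradiction. \hfill$\diamond$

\medskip
Fix $F$ and a remote vertex $v$. By symmetry, $l_1$ has degree $2$ and $r=l_1v$
is an edge. Since $v\notin V_F$, no edge at $v$ is pendant. By
Lemma~\ref{local}$(i)$, $r$ is adjacent to $t_1$ and to all other edges at $v$.
Its only neighbor in $F$ is $t_1$.

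There are at least two edges $vw$ different from $r$. Each of them has a
neighbor in $F$, and this neighbor contains $w$. By Theorem~\ref{UM}$(ii)$,
$w\ne q_1$, and $w\neq l_2$ if $l_2$ has degree~$2$. Hence an edge $vw$ with
$w\in\{q_2,l_2\}$ lies in a triangle of $K$ containing $vq_1$. There is at most
one such edge by Theorem~\ref{UM}$(i)$, and none if $K\simeq W$. We can
therefore choose an edge $y=vw\ne r$ with
\[
w\in\{q_3,q_4,q_5,l_3,l_4\}\setminus\{q_1,q_2,l_1,l_2\},\qquad
\text{and } w\ne q_5 \text{ if } K\simeq W .
\]
If $w=q_i$ with $i\in\{3,4\}$, then $p_{i-1}$ and $p_i$ are the only edges in
$F$ at $w$, because either the edges in $F$ form a tree or $K$ is cubic. By
Lemma~\ref{local}$(ii)$, $y$ is adjacent to both. If $w=q_5$, then $|V_F|=9$
and $d(F)=0$, and in the same way the neighbors of $y$ in $F$ are exactly
$p_4,t_3,t_4$.

In each of the following cases we find an induced $\Gt$ whose path begins with
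$t_1,r$. As the common end of $t_1$ and $r$ has degree $2$, this contradicts
Claim~\ref{path}.

\medskip\noindent
\textbf{Case 1:} \emph{$w\notin\{q_3,q_4,q_5\}$.}
By symmetry $w=l_3$, and $t_3$ is the only neighbor of $y$ in $F$. Then
$\ind{t_2,p_1,t_1,r,y,t_3,t_4,p_4}\simeq\Gt$.

\medskip\noindent
\textbf{Case 2:} \emph{$w=q_4$.}
Then $\ind{t_2,p_1,t_1,r,y,p_4,t_3,t_4}\simeq\Gt$.

\medskip\noindent
\textbf{Case 3:} \emph{$w\in\{q_3,q_5\}$.}
By \eqref{private} and Lemma~\ref{local}, some edge $h=q_4z$ with $z\notin A_F$
is adjacent to $p_3$ and $p_4$. It has no common end with $p_1$, $t_1$, $r$ or
$y$.

Suppose that it has a common end with $t_2$. Then $l_2=q_4$, or $l_2=z$ has
degree $2$. In both cases $q_1q_4\in E(K)$, and $t_2$ contributes no vertex to
$A_F\setminus\{q_1,\dots,q_5\}$. Hence $K\simeq W$ and $w=q_3$. But then $q_1$
and $q_3$ have the same neighborhood $\{v,q_2,q_4\}$ in $K$, a contradiction.

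Therefore $\ind{t_2,p_1,t_1,r,y,p_3,p_4,h}\simeq\Gt$ if $w=q_3$, and
$\ind{t_2,p_1,t_1,r,y,p_4,p_3,h}\simeq\Gt$ if $w=q_5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
Sufficiency follows from Theorem~\ref{main}. Conversely, let $Y$ have the
stated property. So does each of its components, and by Theorem~\ref{B} a
component containing $\Gt$ is $\Gt$ itself. Moreover, $Y$ is an induced
subgraph of $L(W^+)$.

An induced $\Gt$ in $L(W^+)$ corresponds to a tree in $W^+$ formed by a path of
order five with two leaves attached at each end. At least one leaf at each end
is a vertex of $W$, so the tree contains at least seven vertices of $W$. At
most one edge of $W^+$ is disjoint from it. Hence $Y$ has at most one vertex
outside $\Gt$.
\end{proof}

\section{Proof of Theorem~\ref{five}}\label{prooffive}

In this section $G$ satisfies the assumptions of Theorem~\ref{five}. A hole is
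\emph{long} if its length is at least $9$, and thus at least $15$. Let
$C=c_0c_1\dots c_{\ell-1}$ be a long hole, with indices modulo $\ell$. We refer
to the edge $c_ic_{i+1}$ as \emph{position $i$}. As $G$ is claw-free, a vertex
outside $C$ with a neighbor on $C$ is of one of three kinds:
\begin{itemize}[nosep]
\item a \emph{hat at $i$}, whose neighbors on $C$ are $c_i,c_{i+1}$;
\item a \emph{clone of $c_i$}, whose neighbors on $C$ are $c_{i-1},c_i,c_{i+1}$;
\item a \emph{shortcut}, whose neighbors on $C$ are the ends of two disjoint
edges of $C$.
\end{itemize}
Claw-freeness also gives the following.
\begin{equation}\label{clone}
\text{Every neighbor outside $C$ of a clone of $c_i$ is adjacent to $c_{i-1}$ or $c_{i+1}$.}
\end{equation}
We call $C$ \emph{periodic} if it has no shortcut, $5$ divides $\ell$, and the
labeling can be chosen so that there is a hat at $i$ exactly when
$i\equiv0,3\pmod5$, and $c_i$ has a clone whenever $i\equiv1\pmod 5$. The
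distances between successive positions with hats are then alternately $3$
and~$2$. A pattern of period $3$ plays a similar role for $\Gt$ in
\cite{KRSV2}.

\begin{lemma}\label{periodic}
Every long hole of $G$ is periodic.
\end{lemma}

\begin{proof}
We use induction on the length. Let $\ell\ge15$, and assume that all long holes
shorter than $\ell$ are periodic. The three claims below hold for every hole
$C$ of length $\ell$.

\setcounter{claim}{0}
\begin{claim}\label{noshort}
$C$ has no shortcut.
\end{claim}

\noindent\emph{Proof.}
Suppose that $x$ is adjacent to $c_0,c_1,c_s,c_{s+1}$, where $2\le s\le\ell/2$.
The hole $c_0xc_{s+1}\dots c_{\ell-1}$ has length $\ell-s+1\ge9$, so it is
periodic. But $c_1$ and $c_s$ are hats at two consecutive positions of it, a
contradiction. \hfill$\diamond$

\medskip
Let $\mathcal L$ be the set of all $i$ such that there is a hat at $i$ or a
clone of $c_i$. Let $\mathcal R$ be the set of all $i$ such that there is a hat
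at $i$ or a clone of $c_{i+1}$. Reversing $C$ exchanges the roles of these two
sets.

\begin{claim}\label{six}
If $i\in\mathcal L$, then $i+6\notin\mathcal R$.
\end{claim}

\noindent\emph{Proof.}
Suppose that $y$ and $y'$ witness $0\in\mathcal L$ and $6\in\mathcal R$. Since
$\ind{c_0,y,c_1,\dots,c_6,c_7,y'}\not\simeq\Gf$, they are adjacent, and by
\eqref{clone} both are hats. The hole $C'=c_0yy'c_7\dots c_{\ell-1}$ has length
$\ell-4$, so it is periodic. It has the hats $c_1$ and $c_6$ at the positions
$c_0y$ and $y'c_7$, which are at distance $2$. Hence $c_0$ or $c_7$ has a clone
$z$ with respect to $C'$; by symmetry, let it be $c_7$. As $y',y,z,c_6$ do not
induce a claw, $z$ is adjacent to $c_6$. By Claim~\ref{noshort}, $z$ is a clone
of $c_7$ with respect to $C$ as well. Then
$\ind{c_0,y,c_1,\dots,c_6,c_7,z}\simeq\Gf$, a contradiction. \hfill$\diamond$

\medskip
The vertex $c_{i+1}$ has a neighbor outside $C$. Therefore
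\begin{equation}\label{gap}
\text{if $i,i+1\notin\mathcal R$, then $c_i$ has a clone.}
\end{equation}
In particular, $\mathcal R$ meets every three consecutive positions, and by
symmetry so does $\mathcal L$. By Claim~\ref{six}, $\mathcal L$ does not
contain three consecutive positions.

\begin{claim}\label{hat}
If $c_i$ has a clone and $c_{i-1},c_{i+1}$ have none, then there is a hat at
$i-1$ or at $i$.
\end{claim}

\noindent\emph{Proof.}
Suppose not. The pair $\{c_{i-1},c_{i+1}\}$ does not separate $c_i$ and its
clones from the rest of $G$. Hence some clone $z$ of $c_i$ has a neighbor $u$
outside $C$ that is not adjacent to $c_i$. By \eqref{clone} and symmetry, $u$
is adjacent to $c_{i+1}$. Let $C'$ be the hole obtained from $C$ by replacing
$c_i$ with $z$. As $u$ is not a shortcut of $C'$, it is a hat at $i+1$ for $C$
and a clone of $c_{i+1}$ for $C'$.

For $C$ we have $i-1,i+1\in\mathcal R$, so $i-7,i-5\notin\mathcal L$, and hence
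$i-6\in\mathcal L$. By \eqref{clone}, a vertex witnessing this is not adjacent
to $z$. Thus for $C'$ we have $i-6\in\mathcal L$ and $i\in\mathcal R$, contrary
to Claim~\ref{six}. \hfill$\diamond$

\medskip
Suppose that neither $\mathcal L$ nor $\mathcal R$ contains two consecutive
positions. By Claim~\ref{hat} there are no clones, so $\mathcal L=\mathcal R$.
By \eqref{gap} this set consists of every second position, contrary to
Claim~\ref{six}. We may therefore assume that $0,1\in\mathcal L$.

Whenever $i,i+1\in\mathcal L$, we have $i+6,i+7\notin\mathcal R$. Then
$i+7\notin\mathcal L$, the vertex $c_{i+6}$ has a clone by \eqref{gap}, and
$i+5\in\mathcal L$ by Claim~\ref{hat}. Iterating around $C$, we find for every
multiple $j$ of $5$ that
\[
j,j+1\in\mathcal L,\qquad j+2\notin\mathcal L,\qquad j+1,j+2\notin\mathcal R,
\qquad c_{j+1}\text{ has a clone}.
\]
It follows that $5$ divides $\ell$, and that $j+4\notin\mathcal L$ because
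$j+5,j+6\in\mathcal L$. So there are no hats at $j+1$, $j+2$ or $j+4$, and
$c_{j+4}$ has no clone. Since $j+1,j+2\notin\mathcal R$, we have
$j+3\in\mathcal R$, so there is a hat at $j+3$. By Claim~\ref{six}, $c_{j+10}$
has no clone, so there is a hat at $j+10$. Thus $C$ is periodic.
\end{proof}

From now on, assume that $G$ is not Hamilton-connected, and let $H$ and $K$ be
as in Section~\ref{structure}. Let $Z$ be a path of $H$, or a cycle of $H$ of
length at least~$4$. A \emph{lift} of $Z$ is an induced path or cycle of $G$
obtained from the sequence of edges of $Z$ by inserting, between consecutive
edges, zero or more pendant edges at their common end. Taking shortest paths in
Lemma~\ref{local}$(i)$ shows that lifts exist.

\begin{lemma}\label{attach}
Let a long hole $C$ be a lift of a cycle $Z$, and let $v\in V(Z)$. Let $z$ be a
nonpendant edge at $v$ that is neither an edge of $Z$ nor parallel to one. Then
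$G-V(C)$ has an induced path, consisting of $z$ followed by zero or more
pendant edges at $v$, whose last vertex is a hat at a position contained in
$E_v$ and whose other vertices have no neighbor in $V(C)\cap E_v$.
\end{lemma}

\begin{proof}
Using Lemma~\ref{local}$(i)$, take a shortest path from $z$ to $V(C)\cap E_v$
whose interior consists of pendant edges at $v$. Delete its end on $C$, and let
$y$ be the new last vertex. The neighbors of $y$ in $V(C)\cap E_v$ are pairwise
adjacent: use Lemma~\ref{local}$(ii)$ if $y=z$, and claw-freeness at $y$
otherwise. If $c$ is one of them, there is a second one: use claw-freeness at
$c$ if $c$ is pendant, and Lemma~\ref{local}$(ii)$ for $c$ otherwise. So there
are exactly two.

If $y$ had a further neighbor on $C$, then $y=z$, and the same argument would
give two further neighbors at the other end of $z$. Then $z$ would be a
shortcut, contrary to Lemma~\ref{periodic}.
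\end{proof}

\begin{lemma}\label{nolong}
If a cycle $Z$ of $H$ contains at least eight branch vertices, then no lift of
$Z$ is long.
\end{lemma}

\begin{proof}
Suppose that $C$ is a long lift of $Z$. Choose a branch vertex $u$ of $Z$ that
is not an end of a double edge of $K$. By Lemma~\ref{twoconn}, $H$ has a path
$Q$ from $u$ to another branch vertex $u'$ of $Z$, with no edge and no interior
vertex on $Z$. No edge of $Q$ is parallel to an edge of $Z$. Take a lift of $Q$
and extend it at $u$ and at $u'$ by Lemma~\ref{attach}. This gives an induced
path $S_3$ of $G-V(C)$ whose interior has no neighbor on $C$ and whose ends are
hats at two different positions. As $C$ is periodic, these positions are
disjoint edges. Deleting the two edges splits $C$ into paths $S_1$ and $S_2$.

Thus $V(C)\cup V(S_3)$ induces two triangles joined by three disjoint paths
$S_1,S_2,S_3$. Put $n_i=|V(S_i)|\geq2$, and let $C_{ij}$ be the hole induced by
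$V(S_i)\cup V(S_j)$. Each $C_{ij}$ contains one edge of each triangle, and the
ends of the third path are hats at these two positions. Let $n_1\ge n_2$. Then
$n_1\ge8$, so $C_{12}$ and $C_{13}$ are periodic, and $n_2\equiv n_3\pmod5$.

We show that $C_{23}$ is long as well. The path $Q$ and the part of $Z$
corresponding to $S_2$ give a cycle of $K$ through $u$. It has at least three
vertices, and at least four if $K$ has a double edge, by
Theorem~\ref{UM}$(ii)$. A vertex with fewer than three distinct neighbors in
$K$ is an end of the double edge, and by $3$-edge-connectivity there is at most
one such vertex. Hence this cycle contains a vertex $t\notin\{u,u'\}$ with at
least three distinct neighbors in $K$. Both $C_{12}$ and $C_{13}$ are lifts of
cycles of $H$, and one of these cycles contains $t$. Lemma~\ref{attach},
applied at $t$, gives a hat at a position inside $S_2$ or $S_3$. By
periodicity, $n_2\ge5$ or $n_3\ge5$. Since $n_2,n_3\geq 2$ are congruent modulo
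$5$, we get $n_2+n_3\ge9$. So all three holes are periodic.

Let $\{i,j,k\}=\{1,2,3\}$. A hat of $C_{ij}$ at a position inside $S_i$ has no
neighbor on $S_k$. Otherwise, considering $C_{jk}$, it would have two
consecutive neighbors on $S_k$, and it would be a shortcut of $C_{ik}$. Hence
the positions of $S_i$ that have hats are the same in $C_{ij}$ and in $C_{ik}$.

Fix one of the two triangles. Let $g_i$ be the distance from its position to
the next position with a hat in the direction of $S_i$; this is the same in
both holes containing $S_i$. Periodicity of $C_{ij}$ gives
$\{g_i,g_j\}=\{2,3\}$. This cannot hold for all three pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
By Lemmas~\ref{twoconn} and \ref{nolong}, we may assume that $K=W$, and every
hamiltonian cycle of $W$ gives a cycle of $H$ whose lifts have length~$8$. Any
two edges of $W$ with a common end lie on a hamiltonian cycle; up to symmetry,
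one of $0\,1\,2\,3\,4\,5\,6\,7$ and $0\,4\,3\,2\,1\,5\,6\,7$ will do. Hence no
edge of $W$ is subdivided in $H$, and any two edges of $W$ with a common end
are adjacent in $G$.

By Lemma~\ref{cover}, there is a pendant edge at each vertex $v$ of $W$. By
Lemma~\ref{local}, some pendant edge $h_v$ at $v$ is adjacent to all three
edges of $W$ at $v$. If $H$ has no other pendant edges, then $G\simeq L(W^+)$.

Otherwise we may assume that there is a second pendant edge at $0$. Since $h_0$
is not a cutvertex of $G$, some pendant edge $h\ne h_0$ at $0$ is adjacent to
an edge of $W$. By Lemma~\ref{local}$(ii)$, $h$ is adjacent to the edge $01$
and to $h_0$. Then $\ind{h,h_0,01,12,23,34,45,56,67,h_6}\simeq\Gf$, a
contradiction.
\end{proof}

\section{Concluding remarks}\label{remarks}

\textbf{1.} The class of $\{\claw,\Gt\cup K_1\}$-free graphs is closed under
vertex deletion. By Theorem~\ref{main}, an $(s+3)$-connected graph in this
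class remains Hamilton-connected after the removal of any set of at most $s$
vertices. This extends the corresponding corollary in \cite{KRSV2}.

\medskip\noindent
\textbf{2.} The proof of Corollary~\ref{sharp} uses the small graph $L(W^+)$,
so more isolated vertices might be admissible for large graphs. Three are too
many. Add any number of pendant edges at one vertex of $W$ in $W^+$. The line
graph is $3$-connected and not Hamilton-connected \cite{KRSV2}. Each induced
$\Gt$ in it uses at least six vertices of $W$, so it is $(\Gt\cup3K_1)$-free.
We do not know whether $\Gt\cup2K_1$ can be used for graphs of order at
least~$21$.

\medskip\noindent
\textbf{3.} The problem for $\Gf$ remains open. The assumption on holes in
Theorem~\ref{five} ensures that the shorter holes formed in
Section~\ref{prooffive} are still long. A hole of length at most $14$ can have
a shortcut that splits it into two cycles of length at most $8$, and our
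induction gives no information in that situation.

\medskip\noindent
\textbf{4.} The arguments given here use no computer. Theorem~\ref{main} does
depend on the computer-assisted Theorem~\ref{A}, which supplies the first
induced $\Gt$. Theorem~\ref{five} does not use Theorem~\ref{A}.

\end{document}
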